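\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{manifold}}
\newtheorem*{thmB}{Theorem~\ref{diagrams}}
\newtheorem*{thmC}{Theorem~\ref{mutfin}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\kk}{{\mathbf k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\GL}{GL}

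\title[The manifold property for arbitrary quivers]{Coxeter groups, Fourier transforms and the manifold property for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 13F60, 16G20}

\begin{document}

\begin{abstract}
A quiver defines a Coxeter group, and this group has a largest quotient compatible with mutations. Felikson and Tumarkin showed that in finite and affine types the kernel of the quotient map is torsion-free, and called this the manifold property. We prove the manifold property for all quivers, using Fourier transforms between hearts of a $3$-Calabi--Yau category over a finite field. We also obtain it for all diagrams having an unfolding, in particular for all diagrams of finite mutation type. For an arbitrary diagram, we show that torsion can only come from the centres of parabolic subgroups of types $E_8$, $F_4$ and $G_2$.
\end{abstract}

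\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{FT2} Felikson and Tumarkin turned the Barot--Marsh presentations of Weyl groups~\cite{BM} into a source of geometric manifolds. Forgetting the orientation of a quiver or diagram $\G$ gives a Coxeter group $W_0(\G)$. Additional relations generate a normal subgroup $W_C(\G)$, and the quotient $W(\G)=W_0(\G)/W_C(\G)$ is unchanged by mutations. The main theorem of~\cite{FT2}, the \emph{Manifold Property}, says that $W_C(\G)$ has no torsion if $\G$ is of finite or affine type. Its proof starts from an acyclic diagram in the mutation class, and the remaining diagrams of finite mutation type are left open in~\cite[Remark~8.2]{FT2}.

Our aim is to remove all restrictions on the quiver. The group $W(\G)$ makes sense for every $\G$: we transport the generators along mutations by the rule of~\cite{BM}, and impose the Coxeter relations of all the diagrams obtained (Definition~\ref{def-group}). In finite and affine types this gives the groups of~\cite{FT2}.

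\begin{thmA}[Manifold Property]
For every quiver $Q$, the group $W_C(Q)$ is torsion-free.
\end{thmA}

In fact we prove more: the Coxeter group of any acyclic subquiver of $Q$, finite or not, embeds into $W(Q)$ (Theorem~\ref{embedding}).

To our knowledge, the cases accessible so far are those in which $W(Q)$ acts by reflections preserving a quasi-Cartan companion of $Q$. Such an action easily implies the Manifold Property. It exists for mutation-acyclic quivers by the results of Speyer and Thomas~\cite{SpT} and Seven~\cite{S}, and for unpunctured surfaces and the exceptional types $E$ by the results of Felikson, Lawson, Shapiro and Tumarkin~\cite{FLST}. In general there is no such action (Example~\ref{sphere}).

We use instead the vector space spanned by the indecomposable representations of a quiver with potential over a finite field. Mutations act on these spaces by Fourier transforms. If the coefficients have characteristic two, then mutating twice at the same vertex gives an involution, and these involutions satisfy the required relations. Several ingredients have well-known sources. The Fourier transform was used to change the orientation of a quiver by Lusztig~\cite{L} and by Sevenhant and Van den Bergh~\cite{SV}. Counting modulo $q-1$ in order to isolate indecomposable objects is familiar from the work of Peng and Xiao~\cite{PX}. The description of generators as double tilts, together with the hexagons and pentagons in Section~\ref{action}, is due to King and Qiu~\cite{KQ2}. The new points are the composition law for Fourier transforms of tilts (Theorem~\ref{composition}) and the fact that a double tilt is an involution (Proposition~\ref{involution}).

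For diagrams of skew-symmetrizable matrices we obtain the following.

\begin{thmB}
Let $\G$ be a diagram.
\begin{itemize}
\item[(a)] If $\G$ has an unfolding, then $W_C(\G)$ is torsion-free.
\item[(b)] In general, a non-trivial element of finite order in $W_C(\G)$ is conjugate to the longest element of a finite standard parabolic subgroup whose components are all of types $E_8$, $F_4$, $G_2$, the number of components $G_2$ being even.
\end{itemize}
\end{thmB}

We do not know whether the elements in (b) ever occur. For the diagrams considered in~\cite{FT2} the answer is complete.

\begin{thmC}
The Manifold Property holds for all diagrams of finite mutation type. It also holds for all the groups defined in~\cite{FT1}, and for the groups of punctured surfaces defined in~\cite{FeSTu2}.
\end{thmC}

Section~\ref{groups} introduces the group $W(\G)$. In Section~\ref{category} we recall the category of a quiver with potential and write down its duality explicitly. Section~\ref{fourier} is devoted to the Fourier transforms, and in Section~\ref{action} we build the involutions from them. The Manifold Property for quivers is proved in Section~\ref{sec-manifold}. Diagrams are treated in Section~\ref{general}, and in Section~\ref{finite} we compare our groups with the ones defined earlier.

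\section{Mutations and quotients of Coxeter groups}
\label{groups}

\subsection{Diagrams and Coxeter groups}
Let $B=(b_{ij})$ be a skew-symmetrizable integer $n\times n$ matrix. Its \emph{diagram} $\G$ has an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. If $B$ is skew-symmetric, we also speak of the \emph{quiver} with $b_{ij}$ arrows $i\to j$. The mutation $\mu_k$ changes the signs in the $k$-th row and column of $B$, and adds $(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)/2$ to every other entry $b_{ij}$. The diagram of $\mu_k(B)$ depends only on $\G$ and $k$~\cite{FZ}. Subdiagrams are always full, and $\G_J$ is the one with vertex set $J$.

Put $m_{ij}(\G)=2,3,4,6$ if $|b_{ij}b_{ji}|=0,1,2,3$ respectively, and $m_{ij}(\G)=\infty$ otherwise. Let
$$W_0(\G)=\langle s_1,\dots,s_n\mid s_i^2=(s_is_j)^{m_{ij}(\G)}=e\rangle .$$
We call these the \emph{Coxeter relations} of $\G$. The groups $W_0(\G_J)$ are the standard parabolic subgroups of $W_0(\G)$. We will use a classical fact, see~\cite{D}.

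\begin{lemma}
\label{tits}
Every element of finite order in $W_0(\G)$ is conjugate into a finite subgroup $W_0(\G_J)$. The graph of such a subdiagram $\G_J$ is a forest.
\end{lemma}

\subsection{Construction of the group by a diagram}
Let $(g_1,\dots,g_n)$ be elements of a group with $g_i^2=e$. For a finite sequence of vertices $\kk$, let $\G^\kk$ be the result of the corresponding mutations, and let $\kk k$ be the sequence $\kk$ followed by $k$. Following~\cite{BM}, put $g_i^{\emptyset}=g_i$ and
\begin{equation}
\label{rule}
g_i^{\kk k}=
\begin{cases}
g_k^\kk\, g_i^\kk\, g_k^\kk & \text{if $\G^\kk$ contains an arrow $i\to k$,}\\
g_i^\kk & \text{otherwise.}
\end{cases}
\end{equation}

\begin{defin}
\label{def-group}
The tuple $(g_i)$ is \emph{$\G$-admissible} if, for every $\kk$, the tuple $(g_i^\kk)$ satisfies the Coxeter relations of $\G^\kk$. We denote by $W_C(\G)$ the normal closure in $W_0(\G)$ of all the elements $(s_i^\kk s_j^\kk)^{m_{ij}(\G^\kk)}$ with $m_{ij}(\G^\kk)<\infty$, and put $W(\G)=W_0(\G)/W_C(\G)$.
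\end{defin}

Thus, $W(\G)$ is the universal group with a $\G$-admissible tuple. The restriction of an admissible tuple to a subdiagram is admissible. Modulo the Coxeter relations, applying~\eqref{rule} twice at $k$ conjugates the whole tuple by $g_k$. Hence~\eqref{rule} defines an isomorphism $W(\mu_k(\G))\cong W(\G)$, and the group depends only on the mutation class.

The cycle relations of~\cite{BM,FT1} hold in $W(\G)$, by an observation of Seven~\cite{S}.

\begin{lemma}
\label{cycle}
Let $1\to2\to\dots\to l\to1$ be a chordless cycle in $\G$ with consecutive weights $w_1,\dots,w_l$. Suppose that $(\sqrt{w_1\cdots w_{l-1}}-\sqrt{w_l})^2=0,1,2,3$, and let $m=2,3,4,6$ respectively. Then every $\G$-admissible tuple satisfies
$$(g_1\,g_2\cdots g_{l-1}g_lg_{l-1}\cdots g_2)^m=e.$$
\end{lemma}

\begin{proof}
Mutate at $2,\dots,l-1$ in this order. Then $g_1$ becomes $g_{l-1}\cdots g_2g_1g_2\cdots g_{l-1}$, the element $g_l$ does not change, and the weight between $1$ and $l$ becomes the number in the statement.
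\end{proof}

\begin{example}
\label{sphere}
Take the quiver with nine vertices $x_i,y_i,z_i$ $(i\in\Z/3)$ and arrows $x_i\to y_i\to x_{i+1}\to z_i\to x_i$. It has five chordless oriented cycles, three squares and two hexagons, and every arrow lies in two of them. Suppose that the reflections in the vectors of a basis with Gram matrix $(a_{ij})$, where $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\neq j$, satisfy the cycle relations. Then each of the five cycles has an odd number of edges with $a_{ij}>0$, since otherwise its reflections are Coxeter generators of an affine Weyl group. Summing over the five cycles gives a contradiction.
\end{example}

\section{The category constructed by a quiver}
\label{category}

\subsection{Modules and extensions}
Let $Q$ be a quiver, let $\F$ be a finite field of characteristic $3$, and let $\Phi$ be a \emph{potential}, i.e. a finite $\F$-linear combination of oriented cycles of $Q$. Denote by $\partial_a\Phi$ its cyclic derivative with respect to an arrow $a$.

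A \emph{dg module} is a finite-dimensional $\Z$-graded space $X=\bigoplus_iX_i$, with one summand for each vertex, together with the following operators. The operators $d$ and $t$ have degrees $1$ and $-2$ and preserve each $X_i$. Every arrow $a\colon i\to j$ gives operators $a\colon X_i\to X_j$ and $a^*\colon X_j\to X_i$ of degrees $0$ and $-1$. We require that long enough products of the operators $a,a^*,t$ vanish, and that
\begin{equation}
\label{dg}
\begin{gathered}
d^2=0,\qquad da-ad=0,\qquad da^*+a^*d-\partial_a\Phi=0,\\
dt-td-\sum\nolimits_a(aa^*-a^*a)=0 .
\end{gathered}
\end{equation}
These are modules over the completed Ginzburg dg algebra $\Gamma$~\cite{G,KY}. It is the path algebra on the generators $a$, $a^*$ and the vertex components of $t$, with differential $\delta a=0$, $\delta a^*=\partial_a\Phi$, $\delta t=\sum(aa^*-a^*a)$. The shift $X[1]$ is the same space with all degrees lowered by one and with the signs of $d$ and of all $a^*$ changed.

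Let $\D$ be the finite-dimensional derived category of $\Gamma$. It is generated by the one-dimensional modules $S_i$, every object is isomorphic to a dg module, and all its Hom spaces are finite. We write $\Ext^p(X,Y)=\Hom_\D(X,Y[p])$.

For dg modules $X,Y$, let $C(X,Y)$ be the space of tuples $\xi=(\xi_d,\xi_a,\xi_{a^*},\xi_t)$ of maps $X\to Y$, each having the degree and the endpoints of its index. Let $E(\xi)$ be the space $Y\oplus X$ with block triangular operators whose off-diagonal blocks are given by $\xi$. The \emph{cocycles} are those $\xi$ for which $E(\xi)$ is a dg module; they form a subspace $Z(X,Y)$. Note that $E(\xi)[1]=E(\bar\xi)$, where $\bar\xi=(-\xi_d,\xi_a,-\xi_{a^*},\xi_t)$.

The subspace $Z_0(X,Y)\subset Z(X,Y)$ of \emph{coboundaries} is spanned by tuples of two kinds:
\begin{itemize}
\item $\xi_g=g\phi_0-\phi_0g$ for all $g=d,a,a^*,t$, where $\phi_0\colon X\to Y$ preserves degrees and vertices;
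\item $\xi_d=0$ and $\xi_g=[d,\phi(g)]+\phi(\delta g)$ for $g=a,a^*,t$, where $[\ ,\,]$ is the graded commutator and $\phi\colon\Gamma\to\Hom_\F(X,Y)$ is a derivation of degree $-1$ vanishing on trivial paths.
\end{itemize}
The standard two-term bimodule resolution of a path algebra (see~\cite{K}) gives
$$\Ext^1(X,Y)=Z(X,Y)/Z_0(X,Y),$$
where $\xi$ corresponds to the triangle $Y\to E(\xi)\to X\to Y[1]$. The map $\phi_0$ and the values of $\phi$ on the generators can be chosen freely. Therefore
\begin{equation}
\label{restrict}
Z_0(X,Y)\to Z_0(X',Y)\ \text{ is surjective for every dg submodule } X'\subset X.
\end{equation}

\subsection{Duality}
The category $\D$ is $3$-Calabi--Yau~\cite{K}. We need this duality on the level of cocycles. Let $\str_X$ be the supertrace on $X$, i.e. the alternating sum of the traces on the graded pieces. For $\xi\in C(X,Y)$ and $\eta\in C(Y,X[1])$, regard the components of $\eta$ as maps $Y\to X$ and put
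$$\omega(\xi,\eta)=\str_X\Big(\eta_d\xi_t-\eta_t\xi_d+\sum\nolimits_a(\eta_{a^*}\xi_a-\eta_a\xi_{a^*})\Big).$$
This pairing is perfect. It depends only on the underlying graded spaces, and is additive with respect to their direct sum decompositions.

\begin{lemma}
\label{duality}
We have $\omega(\eta,\bar\xi)=-\omega(\xi,\eta)$. The form $\omega$ induces a perfect pairing $\Ext^1(X,Y)\times\Ext^1(Y,X[1])\to\F$ which is natural in $X,Y\in\D$.
\end{lemma}

\begin{proof}
By definition,
$$\omega(\eta,\bar\xi)=-\str_Y\Big(\xi_d\eta_t+\xi_t\eta_d+\sum\nolimits_a(\xi_{a^*}\eta_a+\xi_a\eta_{a^*})\Big).$$
Swapping the two factors under the supertrace changes the sign exactly for the odd maps $\xi_d$ and $\xi_{a^*}$. This proves the first claim.

Let $R_d,R_a,R_{a^*},R_t$ be the off-diagonal blocks of the four left-hand sides of~\eqref{dg} for $E(\eta)$. In terms of the operators on $X$ and $Y$,
\begin{gather*}
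R_d=\eta_dd-d\eta_d,\qquad R_a=\eta_da-a\eta_d-\eta_ad-d\eta_a,\\
R_{a^*}=\eta_da^*-a^*\eta_d+\eta_{a^*}d-d\eta_{a^*}-\eta(\partial_a\Phi),\\
R_t=\eta_dt-t\eta_d-\eta_td-d\eta_t+\sum\nolimits_a(\eta_{a^*}a-a\eta_{a^*}-\eta_aa^*-a^*\eta_a),
\end{gather*}
where $\eta(\partial_a\Phi)$ is the off-diagonal block of $\partial_a\Phi$. Let $\xi$ be the sum of the coboundaries defined by $\phi_0$ and $\phi$. Moving factors cyclically under the supertrace, we get
$$\omega(\xi,\eta)=\str_X\Big(R_t\phi_0+R_d\,\phi(t)+\sum\nolimits_a\big(R_{a^*}\phi(a)+R_a\phi(a^*)\big)\Big).$$
Hence the annihilator of $Z_0(X,Y)$ is $Z(Y,X[1])$. By the first claim, the annihilator of $Z_0(Y,X[1])$ is $Z(X,Y)$. So the induced pairing is perfect.

It is clearly natural for morphisms of dg modules. Any morphism $X\to Y$ in $\D$ is the class of an extension $E$ of $X$ by $Y[-1]$. It is therefore given by a roof $X\leftarrow\operatorname{Cone}(Y[-1]\to E)\to Y$ of morphisms of dg modules, and naturality in $\D$ follows.
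\end{proof}

\subsection{Hearts and mutations}
A \emph{heart} will always mean the heart of a bounded t-structure on $\D$. A heart $\A$ is determined by the extension closure $\N(\A)$ of $\A[-1],\A[-2],\dots$. We write $\A\le\A'$ if $\N(\A)\subset\N(\A')$.

A heart $\A'$ with $\A\le\A'\le\A[1]$ is a \emph{tilt} of $\A$. Tilts correspond to torsion pairs $(\mathcal T,\mathcal F)$ in $\A$ by $\mathcal T=\A\cap\A'$ and $\mathcal F=\A\cap\A'[-1]$, see~\cite{HRS,KQ1}. The pair $(\mathcal F[1],\mathcal T)$ is then a torsion pair in $\A'$, and $\N(\A')$ is the extension closure of $\N(\A)$ and $\mathcal F$.

An object $S$ is \emph{spherical} if $\Ext^p(S,S)$ equals $\F$ for $p=0,3$ and vanishes otherwise. It defines an autoequivalence $\tau=\tau_S$, the inverse spherical twist~\cite{SeT}, with $\tau S\cong S[2]$ and with a functorial triangle
\begin{equation}
\label{twist}
\bigoplus_p\Ext^p(X,S)^*\otimes S[p-1]\xrightarrow{\ \iota\ }\tau X\to X\to\bigoplus_p\Ext^p(X,S)^*\otimes S[p].
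\end{equation}

Let $\A^\emptyset$ be the standard heart. It consists of the nilpotent representations of $Q$ satisfying $\partial_a\Phi=0$ for all $a$. The next statement collects results of Derksen, Weyman and Zelevinsky and of Keller and Yang.

\begin{prop}
\label{hearts}
Given $Q$ and $N$, one can choose $\F$ and $\Phi$ so that there are hearts $\A^\kk$, indexed by the sequences of length at most $N$, with the following properties.
\begin{itemize}
\item[(H1)] The heart $\A^\kk$ has finite length. Its simple objects $S_i^\kk$ are spherical and are indexed by the vertices, and $\dim\Ext^1(S_i^\kk,S_j^\kk)$ is the number of arrows $i\to j$ in $Q^\kk$.
\item[(H2)] Let $S=S_k^\kk$. The heart $\A^{\kk k}$ is the tilt of $\A^\kk$ for which $\mathcal F$ consists of the direct sums of copies of $S$. We have $S_k^{\kk k}=S[1]$. For $i\ne k$, the object $S_i^{\kk k}$ is the universal extension of $S_i^\kk$ by $\Ext^1(S_i^\kk,S)^*\otimes S$.
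\item[(H3)] With the same $S$, we have $\A^{\kk kk}=\tau_S\A^\kk$ and $S_i^{\kk kk}\cong\tau_SS_i^\kk$.
\end{itemize}
\end{prop}

\begin{proof}
Apply~\cite[Proposition~7.3]{DWZ} over the infinite field $\overline\F_3$. For each sequence of mutations, it gives a non-zero polynomial in finitely many coefficients of the potential such that no $2$-cycles appear along this sequence if the polynomial does not vanish. There are finitely many sequences, so some finite potential works for all of them. Its coefficients lie in a finite field $\F$.

By~\cite[Theorem~3.2]{KY}, each of these mutations induces a derived equivalence. It takes the standard heart of the mutated quiver with potential to the tilt described in (H2); see~\cite[Section~5]{KY} and~\cite[Section~5]{KQ1}. This gives (H1) and (H2). Applying (H2) twice and comparing with~\eqref{twist} gives (H3).
\end{proof}

\section{Fourier transforms}
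\label{fourier}

\subsection{Definition}
Fix a non-trivial character $\psi\colon(\F,+)\to\F_4^\times$. For a heart $\A$, let $\MM(\A)$ be the $\F_4$-vector space whose basis consists of the isomorphism classes $[M]$ of objects of $\A$. Let $\PP(\A)$ be its quotient by the span of $[0]$ and of all decomposable objects. We will repeatedly use that the cardinality of an $\F$-vector space equals $1$ in $\F_4$.

Let $\A'$ be a tilt of $\A$ with torsion pair $(\mathcal T,\mathcal F)$. Every $M\in\A$ is of the form $E(\xi)$ with $\xi\in\Ext^1(F,T)$, $T\in\mathcal T$ and $F\in\mathcal F$. The triple $(T,F,\xi)$ is unique up to isomorphism.

\begin{defin}
The \emph{Fourier transform} $\Psi_{\A',\A}\colon\MM(\A)\to\MM(\A')$ is given by
\begin{equation}
\label{Psi}
\Psi_{\A',\A}[E(\xi)]=\sum_{\eta\in\Ext^1(T,F[1])}\psi(\omega(\xi,\eta))\,[E(\eta)].
\end{equation}
\end{defin}

Summing over all cocycles $\eta$, instead of their classes, gives the same result.

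\begin{lemma}
\label{basic}
The Fourier transforms commute with all $\F$-linear exact autoequivalences of $\D$. They descend to maps $\PP(\A)\to\PP(\A')$.
\end{lemma}

\begin{proof}
An autoequivalence takes $\omega$ to another natural perfect pairing $\omega'$. By the Yoneda lemma, $\omega'(\xi,\eta)=\omega(\xi\nu,\eta)$ for an automorphism $\nu$ of $F$. As $E(\xi\nu)\cong E(\xi)$, both pairings define the same transform.

Let $M=M_1\oplus M_2$ with non-zero summands. The automorphism $(1,-1)$ of $M$ acts on $T$ and $F$, and thus on $\Ext^1(T,F[1])$. This involution preserves the terms of~\eqref{Psi}, so only its fixed points contribute. A fixed $\eta$ is block diagonal, and then $E(\eta)$ is decomposable.
\end{proof}

\subsection{Composition of transforms}

\begin{theorem}
\label{composition}
If $\A\le\A'\le\A''\le\A[1]$, then $\Psi_{\A'',\A'}\Psi_{\A',\A}=\Psi_{\A'',\A}$.
\end{theorem}

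\begin{proof}
\emph{Step 1.} Let $M\in\A$. Let $T\subset U\subset M$ be its torsion parts for the tilts $\A''$ and $\A'$, and put $G=U/T$ and $F=M/U$. Then
$$T\in\A\cap\A'\cap\A'',\qquad G\in\A\cap\A'\cap\A''[-1],\qquad F\in\A\cap\A'[-1]\cap\A''[-1].$$
Choose dg modules representing $T,G,F$. Then $M$ is represented by a dg module on $T\oplus G\oplus F$ with off-diagonal blocks
$$u\in C(G,T),\qquad x\in C(F,G),\qquad h\in C(F,T).$$
It is the extension of $F$ by $U=E(u)$ with cocycle $(h,x)$. It is also the extension of $E=E(x)$ by $T$ with cocycle $\kappa=(u,h)$. The second description gives
\begin{equation}
\label{direct}
\Psi_{\A'',\A}[M]=\sum_{v,w}\psi\big(\omega(h,v)+\omega(u,w)\big)\,[M''(v,w,\bar x)].
\end{equation}
Here $M''(v,w,x')$ denotes $G[1]\oplus F[1]\oplus T$ with off-diagonal blocks
$$v\in C(T,F[1]),\qquad w\in C(T,G[1]),\qquad x'\in C(F[1],G[1]).$$
In all sums, the blocks are restricted by the condition that they define a dg module.

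\emph{Step 2.} The first description of $M$ shows that $\Psi_{\A',\A}[M]$ is the sum of the objects $E(v,y)$ over all cocycles $(v,y)\in Z(U,F[1])$, where $y\in C(G,F[1])$. The coefficient of $E(v,y)$ is $\psi(\omega(h,v)+\omega(x,y))$.

The dg module $E(v,y)$ is also the extension of $G$ by $E(v)\in\A'\cap\A''$ with cocycle $(u,y)$. This is its torsion decomposition for the tilt $\A''$ of $\A'$. So its transform is a sum over the cocycles $(w,x')\in Z(E(v),G[1])$, with coefficients $\psi(\omega(u,w)+\omega(y,x'))$.

The terms of the last sum depend only on the class of $(w,x')$. By~\eqref{restrict}, the partial sum over $w$ depends only on the class of $x'$. We may therefore let $x'$ run over a fixed set of representatives of $\Ext^1(F[1],G[1])$ which contains $\bar x$. Since $\omega(x,y)=-\omega(y,\bar x)$, we obtain
$$\Psi_{\A'',\A'}\Psi_{\A',\A}[M]=\sum_{v,w,x'}\psi\big(\omega(h,v)+\omega(u,w)\big)\,[M''(v,w,x')]\sum_y\psi\big(\omega(y,x'-\bar x)\big).$$

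\emph{Step 3.} The inner sum is taken over those $y$ for which $(v,y)$ is a cocycle. Call $v$ \emph{extendable} if such a $y$ exists. By~\eqref{restrict}, this means that the class of $v$ lies in the image of $\Ext^1(U,F[1])$. For extendable $v$, these $y$ form a coset of $Z(G,F[1])$. By Lemma~\ref{duality}, the inner sum is then $1$ if $x'=\bar x$ and $0$ otherwise. Thus, $\Psi_{\A'',\A'}\Psi_{\A',\A}[M]$ is the part of~\eqref{direct} with extendable $v$.

\emph{Step 4.} It remains to show that a non-extendable class $v$ contributes zero to~\eqref{direct}. Its contribution is
$$\Sigma_v=\sum\nolimits_\zeta\psi(\omega(\kappa,\zeta))\,[E(\zeta)],$$
where $\zeta$ runs over the preimage of $v$ in $\Ext^1(T,E[1])$.

By duality, the image of $\Ext^1(U,F[1])$ in $\Ext^1(T,F[1])$ is the annihilator of the kernel of $\Ext^1(F,T)\to\Ext^1(F,U)$. This kernel is $u\Hom(F,G)$. Hence $\omega(uc,v)\ne0$ for some $c\in\Hom(F,G)$. After scaling $c$, we have $\psi(\omega(uc,v))\ne1$.

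Let $g$ be the sum of the identity of $E$ and the composition $E\to F\xrightarrow{c}G\to E$. It is an automorphism of $E$. The map $\zeta\mapsto g\zeta$ permutes the preimage of $v$, and
$$E(g\zeta)\cong E(\zeta),\qquad \omega(\kappa,g\zeta)=\omega(\kappa g,\zeta)=\omega(\kappa,\zeta)+\omega(uc,v).$$
So $\Sigma_v=\psi(\omega(uc,v))\Sigma_v$, and therefore $\Sigma_v=0$.
\end{proof}

\begin{cor}
Every map $\Psi_{\A',\A}\colon\PP(\A)\to\PP(\A')$ is invertible.
\end{cor}

\begin{proof}
By Theorem~\ref{composition}, both $\Psi_{\A[1],\A'}\Psi_{\A',\A}$ and $\Psi_{\A',\A}\Psi_{\A,\A'[-1]}$ are given by $[M]\mapsto[M[1]]$.
\end{proof}

\section{Construction of the action}
\label{action}

From now on all transforms act on the spaces $\PP$. Throughout this section $\A=\A^\kk$ is a heart from Proposition~\ref{hearts}, and $N$ is large enough for all the hearts below to be defined; it suffices that $N$ exceeds the length of $\kk$ by $6$. We omit $\kk$ from the notation, so that $Q$ stands for $Q^\kk$, $\A^k$ stands for $\A^{\kk k}$, and so on.

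\subsection{Involutions}
Fix a vertex $k$, and put $S=S_k$, $\tau=\tau_S$ and $\Psi_k=\Psi_{\A^k,\A}$. Using (H3), define
$$\sigma_k=\tau^{-1}\circ\Psi_{\A^{kk},\A^k}\circ\Psi_k\colon\ \PP(\A)\to\PP(\A).$$
This operator depends only on the heart $\A$ and its simple object $S$.

Let $T\in\A\cap\A^k$ be non-zero, and let $V=\Ext^1(S,T)$, so that $\Ext^1(T,S[1])=V^*$. For a subspace $I\subset V$, let $T_I\in\A$ be the extension of $I\otimes S$ by $T$ given by the inclusion $I\to V$. For a subspace $J\subset V$, let $T^J\in\A^k$ be the extension of $T$ by $(V/J)\otimes S[1]$ given by the projection $V\to V/J$.

\begin{lemma}
\label{radon}
In $\PP(\A^k)$ we have $\Psi_k[T_I]=\sum_J[T^J]$, where $J$ runs over the complements of $I$ in $V$.
\end{lemma}

\begin{proof}
In~\eqref{Psi}, $\eta$ runs over the linear maps $V\to I$, and $\omega(\xi,\eta)=\tr(\eta|_I)$. If $\eta$ is not surjective, then $S[1]$ is a proper direct summand of $E(\eta)$. If $\eta$ is surjective with kernel $J$, then $E(\eta)\cong T^J$. So $J$ contributes $[T^J]$ with coefficient
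$$\sum\nolimits_{g\in\GL(I)}\psi(\tr gc),$$
where $c$ is the restriction to $I$ of a fixed surjection with kernel $J$.

If $J\cap I\ne0$, then $c$ is singular. There is an element $r\in\GL(I)$ of order two with $rc=c$, and the terms $g$ and $gr$ cancel. If $J\cap I=0$, we may take $c=1$. The $2$-group of diagonal matrices with entries $\pm1$ acts on $\GL(I)$ by conjugation, and its fixed points are the diagonal matrices. So the coefficient is $(\sum_{z\ne0}\psi(z))^{\dim I}=1$.
\end{proof}

Now let $L\in\A$ be a non-zero object with $\Hom(S,L)=\Hom(L,S)=0$. Put $V_1=\Ext^1(S,L)$ and $V_2=\Ext^2(S,L)$. By duality, $\Ext^1(L,S)=V_2^*$ and $\Ext^2(L,S)=V_1^*$, and all the other spaces $\Ext^p(L,S)$ vanish.

For subspaces $I\subset V_1$ and $K\subset V_2$, let $L(I,K)$ be the object $M\in\A$ with a filtration $M_1\subset M_2\subset M$ such that
$$M_1=(V_2/K)\otimes S,\qquad M_2/M_1=L,\qquad M/M_2=I\otimes S,$$
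where the extensions $M_2$ and $M/M_1$ are given by $V_2\to V_2/K$ and $I\to V_1$. Since $\Ext^1(S,S)=\Ext^2(S,S)=0$, the map $\Ext^1(S,M_2)\to V_1$ is an isomorphism. So $L(I,K)$ exists and is unique up to isomorphism.

Every indecomposable object $M\not\cong S$ of $\A$ is of this form. Indeed, let $M_1$ and $M/M_2$ be the largest subobject and the largest quotient which are sums of copies of $S$. As $S$ is not a summand of $M$, we have $M_1\subset M_2$. As $\Ext^1(S,S)=0$, we have $\Hom(M_2,S)=\Hom(S,M/M_1)=0$. This gives the conditions on $L=M_2/M_1$, and shows that the two extensions are given by a surjection and an injection respectively.

\begin{prop}
\label{involution}
We have $\sigma_k[S]=[S]$ and
\begin{equation}
\label{sigma}
\sigma_k[L(I,K)]=\sum_{I\oplus I'=V_1}\ \sum_{K\oplus K'=V_2}[L(I',K')].
\end{equation}
Moreover, $\sigma_k^2=1$.
\end{prop}

\begin{proof}
The two transforms take $[S]$ to $[S[1]]$ and then to $[S[2]]=[\tau S]$. This proves the first formula.

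The triangle~\eqref{twist} for $L$ reads
$$(V_1\otimes S[1])\oplus(V_2\otimes S)\xrightarrow{\ \iota\ }\tau L\to L\to(V_1\otimes S[2])\oplus(V_2\otimes S[1]).$$
For $p=1,2$, the morphism $\iota$ induces a map $V_p\to\Ext^p(\tau S,\tau L)$. It is injective, since $S$ and $L$ have no extensions of negative degree. The functor $\tau$ induces an isomorphism between the same spaces. Both maps are values of natural transformations defined on all of $\D$. By the Yoneda lemma and the equality $\Hom(S,S)=\F$, they differ by a scalar. Similarly, $\tau$ preserves the dualities for $S$ up to scalars. So we may identify subspaces of $V_p$ and of $\Ext^p(\tau S,\tau L)$ without ambiguity.

For $I'\subset V_1$ and $K\subset V_2$, define $X(I',K)$ by the triangle
$$X(I',K)\to L\to\big((V_1/I')\otimes S[2]\big)\oplus\big((V_2/K)\otimes S[1]\big).$$
By the octahedral axiom, it is also the cone of the restriction of $\iota$:
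\begin{equation}
\label{cone}
X(I',K)\cong\operatorname{Cone}\big((I'\otimes S[1])\oplus(K\otimes S)\to\tau L\big).
\end{equation}

The torsion part of $L(I,K)$ for the tilt $\A^k$ is $T=M_2=X(V_1,K)$. We have $L(I,K)=T_I$ and $T^{I'}=X(I',K)$. By Lemma~\ref{radon},
$$\Psi_k[L(I,K)]=\sum\nolimits_{I\oplus I'=V_1}[X(I',K)].$$

Fix $I'$, and let $Y=X(I',0)\in\A^k$. By~\eqref{cone}, $Y$ is the extension of $I'\otimes\tau S$ by $\tau L$ given by $I'\to V_1$. So $Y$ is a non-zero object of $\A^k\cap\A^{kk}$. The morphism $\tau L\to Y$ identifies $V_2=\Hom(S,\tau L)$ with $\Hom(S,Y)=\Ext^1(S[1],Y)$. Using the notation of Lemma~\ref{radon} for the heart $\A^k$ and its simple object $S[1]$, we get $X(I',K)=Y_K$ from~\eqref{cone}. Hence
$$\Psi_{\A^{kk},\A^k}[X(I',K)]=\sum\nolimits_{K\oplus K'=V_2}[Y^{K'}].$$
The object $Y^{K'}\in\tau\A$ has a filtration with factors $(V_2/K')\otimes\tau S$, $\tau L$ and $I'\otimes\tau S$. Its two extensions are given by $V_2\to V_2/K'$ and $I'\to V_1$. Thus $Y^{K'}\cong\tau(L(I',K'))$, which proves~\eqref{sigma}.

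Finally, let $I,I''$ be subspaces of equal dimension of an $\F$-vector space. Choose a basis in which both are coordinate subspaces. The $2$-group of sign changes acts on their common complements, and the fixed ones are coordinate subspaces. So the number of common complements is odd if and only if $I=I''$. Applying~\eqref{sigma} twice, we obtain $\sigma_k^2=1$.
\end{proof}

\subsection{Mutation of the involutions}
Denote by $\sigma_i^k$ the operator defined by the heart $\A^k$ and its simple object $S_i^k$, and similarly for longer sequences.

\begin{lemma}
\label{hexagon}
\begin{itemize}
\item[(a)] If $Q$ has no arrow $i\to k$, then $\Psi_k^{-1}\sigma_i^k\Psi_k=\sigma_i$.
\item[(b)] If $Q$ has no arrow $k\to i$, then $\Psi_k^{-1}\sigma_i^k\Psi_k=\sigma_k\sigma_i\sigma_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $i=k$ this follows from Lemma~\ref{basic}, because $S_k$ and $S_k[1]$ define the same twist.

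Let $i\ne k$. By (H2), $S_i^k=S_i$. By (H3), both $\A^{kii}$ and $\A^{iik}$ are then equal to $\mathcal B=\tau_{S_i}\A^k$. The category $\N(\A^{ki})$ is the extension closure of $\N(\A)$, $S_k$ and $S_i$. Hence
$$\A\ \le\ \A^i,\,\A^k\ \le\ \A^{ki}\ \le\ \A[1].$$
The quiver $\mu_i(Q)$ has no arrow $k\to i$, so $S_k^{ii}=S_k^i$. Thus $\N(\mathcal B)$ is the extension closure of $\N(\A^i)$, $S_i^i$ and $S_k^i$. Hence
$$\A^i\ \le\ \A^{ii},\,\A^{ki}\ \le\ \mathcal B\ \le\ \A^i[1].$$
Applying Theorem~\ref{composition} to these two chains, we get
\begin{align*}
\Psi_{\mathcal B,\A^{ki}}\Psi_{\A^{ki},\A^k}\Psi_{\A^k,\A}
&=\Psi_{\mathcal B,\A^{ki}}\Psi_{\A^{ki},\A^i}\Psi_{\A^i,\A}\\
&=\Psi_{\mathcal B,\A^{ii}}\Psi_{\A^{ii},\A^i}\Psi_{\A^i,\A}.
\end{align*}
Compose with $\tau_{S_i}^{-1}$ and use Lemma~\ref{basic}. The first expression becomes $\sigma_i^k\Psi_k$, and the last one becomes $\Psi_k\sigma_i$.

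(b) The quiver $\mu_k(Q)$ has no arrow $i\to k$. By (a), the transform $\Psi_{\A^{kk},\A^k}=\tau\sigma_k\Psi_k^{-1}$ conjugates $\sigma_i^k$ to $\sigma_i^{kk}$. By (H3) and Lemma~\ref{basic}, $\sigma_i^{kk}=\tau\sigma_i\tau^{-1}$. So $\Psi_k^{-1}\sigma_i^k\Psi_k=\sigma_k^{-1}\sigma_i\sigma_k$.
\end{proof}

In other words, if the spaces $\PP$ are identified by the Fourier transforms, then the involutions change according to~\eqref{rule}.

\begin{lemma}
\label{pentagon}
The operators $\sigma_i$ satisfy the Coxeter relations of $Q$.
\end{lemma}

\begin{proof}
They are involutions by Proposition~\ref{involution}. If $i$ and $k$ are not joined, then both parts of Lemma~\ref{hexagon} apply, so $\sigma_i$ and $\sigma_k$ commute.

Suppose that there is exactly one arrow $k\to i$. Let $0\to S_i\to P\to S_k\to0$ be the non-split extension. By (H2), the sequence $(k,i)$ tilts successively at $S_k,S_i$, and the sequence $(i,k,i)$ tilts successively at $S_i,P,S_k$. So $\A^{ki}=\A^{iki}$, and all the hearts involved are tilts of $\A$. By Theorem~\ref{composition}, the two sequences give the same map $\PP(\A)\to\PP(\A^{ki})$.

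Furthermore, $S_k^{ki}=S_k[1]=S_i^{iki}$, so $\sigma_k^{ki}=\sigma_i^{iki}$. Pull this equality back to $\PP(\A)$ along the two sequences, using Lemma~\ref{hexagon}. We obtain $\sigma_k=\sigma_i\sigma_k\sigma_i\sigma_k\sigma_i$.
\end{proof}

\section{Manifold Property}
\label{sec-manifold}

\begin{theorem}
\label{embedding}
Let $Q$ be any quiver, and let $Q_J$ be an acyclic subquiver. Then $W_0(Q_J)\cap W_C(Q)=\{e\}$.
\end{theorem}

\begin{proof}
Let $w\in W_0(Q_J)\cap W_C(Q)$. Then $w$ lies in the normal closure of finitely many of the elements in Definition~\ref{def-group}. Let $N_0$ bound the lengths of the sequences $\kk$ involved.

Add to $Q$ a vertex $0$ with one arrow $0\to i$ for every vertex $i$. Apply Proposition~\ref{hearts} to the resulting quiver $\widetilde Q$ with $N=N_0+6$. By Lemma~\ref{pentagon}, the assignment $s_i\mapsto\sigma_i$ defines an action of $W_0(Q)$ on $\PP(\A^\emptyset)$. Let $\kk$ be a sequence of vertices of $Q$ of length at most $N_0$. By Lemma~\ref{hexagon}, the composition of the Fourier transforms along $\kk$ conjugates the action of each $s_i^\kk$ to $\sigma_i^\kk$. By Lemma~\ref{pentagon}, the operators $\sigma_i^\kk$ satisfy the Coxeter relations of $Q^\kk$. Therefore, $w$ acts trivially.

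The subquiver $R=\widetilde Q_{J\cup\{0\}}$ is acyclic. So the objects of $\A^\emptyset$ supported on $R$ are exactly the representations of $R$. Consider the symmetric form on dimension vectors with $(e_i,e_i)=2$ and $(e_i,e_j)=-|b_{ij}|$ for $i\ne j$. It is the symmetrized Euler form of $R$. The group $W_0(Q_J)$ acts on dimension vectors by $s_k(\alpha)=\alpha-(\alpha,e_k)e_k$, and it is the Weyl group of the root system with simple roots $e_j$, $j\in J$~\cite[Proposition~3.13]{Kac}.

Let $k\in J$, and let $M$ be an indecomposable representation of $R$ which is non-zero at the vertex $0$. Write $M=L(I,K)$ with respect to $S_k$, and let $\lambda$ be the dimension vector of $L$. Then $(\lambda,e_k)=-\dim V_1-\dim V_2$. The dimension vector of $M$ is
$$\alpha=\lambda+(\dim I+\dim V_2-\dim K)\,e_k.$$
Every term of~\eqref{sigma} is a representation of $R$ of dimension
$$\lambda+(\dim V_1-\dim I+\dim K)\,e_k=s_k(\alpha).$$
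It follows that $w[S_0]$ is a combination of indecomposable representations of dimension $w(e_0)$. As $w[S_0]=[S_0]\ne0$, we get $w(e_0)=e_0$.

If $w\ne e$, then $w(e_j)$ is a negative root for some $j\in J$. Since $(e_0,e_i)=-1$ for all $i\in J$, this gives $(e_0,w(e_j))>0$. But $(e_0,w(e_j))=(e_0,e_j)=-1$, a contradiction.
\end{proof}

\begin{theorem}[Manifold Property]
\label{manifold}
For every quiver $Q$, the group $W_C(Q)$ is torsion-free.
\end{theorem}

\begin{proof}
The subgroup $W_C(Q)$ is normal, so this follows from Lemma~\ref{tits} and Theorem~\ref{embedding}.
\end{proof}

\begin{cor}
Let $Q$ be any quiver.
\begin{itemize}
\item[(a)] The group $W_C(Q)$ acts freely on the Davis complex of $W_0(Q)$. The quotient is aspherical, and $W(Q)$ acts on it properly and cocompactly.
\item[(b)] If $W_0(Q)$ is a discrete reflection group in a Euclidean or hyperbolic space $\mathbb X$, then $\mathbb X/W_C(Q)$ is a manifold on which $W(Q)$ acts by isometries.
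\item[(c)] The group $W(Q)$ is finite if and only if $Q$ is of finite type.
\end{itemize}
\end{cor}

\begin{proof}
The actions in (a) and (b) are proper, so their point stabilizers are finite. The Davis complex is contractible, and the action on it is cocompact~\cite{D}. This proves (a) and (b).

If $Q$ is of finite type, then $W(Q)$ is a finite Weyl group. Otherwise, some quiver in the mutation class has a multiple arrow~\cite{FZ}. By Theorem~\ref{embedding}, $W(Q)$ then contains an infinite dihedral group.
\end{proof}

\section{General case}
\label{general}

We now pass to diagrams. Recall from~\cite{FeSTu1} that an \emph{unfolding} of $B$ is a skew-symmetric integer matrix $\widehat B$ whose index set is split into non-empty sets $\Omega_1,\dots,\Omega_n$, with the following properties. Every column of the block $\Omega_i\times\Omega_j$ sums to $b_{ij}$, and this block is non-negative if $b_{ij}\ge0$. Both conditions must persist under all sequences of mutations, where $\mu_k$ acts on $\widehat B$ by mutating at all the vertices of $\Omega_k$. A diagram \emph{has an unfolding} if some matrix with this diagram has one.

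\begin{theorem}
\label{diagrams}
Let $\G$ be a diagram.
\begin{itemize}
\item[(a)] If $\G$ has an unfolding, then $W_C(\G)$ is torsion-free.
\item[(b)] In general, a non-trivial element of finite order in $W_C(\G)$ is conjugate to the longest element of a finite standard parabolic subgroup whose components are all of types $E_8$, $F_4$, $G_2$, the number of components $G_2$ being even.
\end{itemize}
\end{theorem}

Below, $(a_{ij})$ is the generalized Cartan matrix with $a_{ij}=-|b_{ij}|$ for $i\ne j$. Its Weyl group is $W_0(\G)$.

\subsection{Diagrams with an unfolding}

\begin{proof}[Proof of Theorem~\ref{diagrams}(a)]
Let $\widehat Q$ be the quiver of $\widehat B$. There are no arrows inside $\Omega_i$, so $g_i=\prod_{x\in\Omega_i}s_x\in W(\widehat Q)$ satisfies $g_i^2=e$.

If $i$ and $j$ are not joined, then $g_i$ and $g_j$ commute. If they are joined with weight $1$, $2$ or $3$, then the subquiver on $\Omega_i\cup\Omega_j$ is a disjoint union of copies of $A_2$, $A_3$ or $D_4$ respectively. The element $g_ig_j$ is the product of their Coxeter elements, so its order divides $3$, $4$ or $6$. Thus, $(g_i)$ satisfies the Coxeter relations of $\G$.

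Now mutate $\widehat Q$ at all the vertices of $\Omega_k$. If $\G$ contains an arrow $i\to k$, then each $s_x$ with $x\in\Omega_i$ is conjugated by its neighbours in $\Omega_k$. It commutes with the other generators from $\Omega_k$, so it is conjugated by $g_k$. If there is no such arrow, then $s_x$ does not change. So $(g_i)$ changes by~\eqref{rule}, and by induction it is $\G$-admissible.

Let $\G_J$ be acyclic, and let $w\in W_0(\G_J)\cap W_C(\G)$. The subquiver on $\bigcup_{j\in J}\Omega_j$ is also acyclic. Replace each $s_j$ in a word for $w$ by $\prod_{x\in\Omega_j}s_x$. The resulting element $\widehat w$ is trivial in $W(\widehat Q)$. By Theorem~\ref{embedding}, it is trivial in the Coxeter group of this subquiver. The map of root lattices taking $e_x$ to $e_j$ for $x\in\Omega_j$ is surjective, and it intertwines $\widehat w$ with $w$ by the condition on column sums. Hence $w=e$, and Lemma~\ref{tits} completes the proof.
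\end{proof}

\subsection{Arbitrary diagrams}
Here we use transvections over $\F_2$. Groups generated by them were related to Coxeter groups in~\cite{SSVZ}, and reduction of root and weight lattices modulo $2$ was used to produce torsion-free subgroups in~\cite{EH}.

Let $e_1,\dots,e_{2n}$ be the standard basis of $\Z^{2n}$. For $i,j\le n$, define functionals by $f_i(e_j)=a_{ij}$ and $f_i(e_{n+j})=\delta_{ij}$. The group $W_0(\G)$ acts on $\Z^{2n}$ by $s_i=1-e_i\otimes f_i$. Let $\theta$ be the reduction of this action modulo $2$.

\begin{lemma}
\label{mod2}
We have $W_C(\G)\subset\ker\theta$. If $W_0(\G_J)$ is finite, then every element of $W_0(\G_J)\cap\ker\theta$ is a product of the longest elements of some components of $\G_J$ of types $E_8$, $F_4$, $G_2$.
\end{lemma}

\begin{proof}
Consider any tuple $g_i=1+v_i\otimes\ell_i$ over $\F_2$ with $\ell_i(v_j)\equiv b_{ij}$. The tuple $(\theta(s_i))$ is of this form. We have
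$$g_kg_ig_k=1+(v_i+b_{ki}v_k)\otimes(\ell_i+b_{ik}\ell_k).$$
Hence the order of $g_ig_k$ divides $2$, $4$ or $3$ if none, one or both of the numbers $b_{ik},b_{ki}$ are odd, respectively. So the Coxeter relations hold.

Put $\varepsilon_i=1$ if there is an arrow $i\to k$, and $\varepsilon_i=0$ otherwise. After applying~\eqref{rule} at $k$, the value of the $i$-th functional on the $j$-th vector is $b_{ij}+(\varepsilon_i+\varepsilon_j)b_{ik}b_{kj}$. This is the corresponding entry of $\mu_k(B)$ modulo $2$. By induction the tuple is admissible, which proves the first claim.

Let $\Lambda_{\rm rt}\subset\Lambda_{\rm wt}$ be the root and weight lattices of $\G_J$. The functionals $f_j$, $j\in J$, map $\Z^{2n}$ onto $\Lambda_{\rm wt}$, and $\Lambda_{\rm rt}$ is a direct summand of $\Z^{2n}$. So an element $w\in W_0(\G_J)$ lies in $\ker\theta$ if and only if $(1-w)\Lambda_{\rm wt}\subset2\Lambda_{\rm rt}$. This condition splits over the components. We may therefore assume that $\G_J$ is connected and $w\ne e$.

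An integer matrix of finite order which is congruent to $1$ modulo $2$ has square $1$, by Minkowski's lemma. So $\pi=(1-w)/2$ is a non-zero orthogonal projection with $\pi\Lambda_{\rm wt}\subset\Lambda_{\rm rt}$. Roots of minimal length are shortest vectors of $\Lambda_{\rm rt}$, so they are eigenvectors of $\pi$. By duality, $\pi$ also maps the coweight lattice into the coroot lattice. So coroots of minimal length are eigenvectors too. Thus all roots are eigenvectors, and $\pi=1$ by irreducibility. Hence $w=-1$ and $\Lambda_{\rm wt}=\Lambda_{\rm rt}$. The last equality holds only in types $E_8$, $F_4$, $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diagrams}(b)]
By Lemmas~\ref{tits} and~\ref{mod2}, only the parity claim remains. Let $(d_i)$ be a skew-symmetrizer of $B$, and let $\nu_i$ be the exponent of $3$ in $d_i$. Mutations preserve $(d_i)$, and $m_{ij}=3$ implies $d_i=d_j$. So $s_i\mapsto(-1)^{\nu_i}$ defines a character of $W(\G)$. It equals $1$ on the longest elements of types $E_8$ and $F_4$, and $-1$ on those of type $G_2$.
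\end{proof}

\begin{remark}
The Manifold Property remains unproved only for diagrams which have no unfolding and contain a subdiagram $E_8$, $F_4$ or $G_2+G_2$. For them we lack an analogue of Proposition~\ref{hearts}.
\end{remark}

\section{Diagrams of finite mutation type}
\label{finite}

The groups of~\cite{FT1} are defined for exceptional diagrams, for diagrams of finite and affine type, and for diagrams of unpunctured surfaces and orbifolds. They are quotients of $W_0(\G)$ by the cycle relations and the additional affine relations, together with the $X_5$-relation in the exceptional case and the handle relations in the case of surfaces and orbifolds. The groups of~\cite{FeSTu2} are defined for loop-free triangulations of punctured surfaces, by the cycle relations alone. In each case, denote by $W'_C(\G)$ the normal closure of these relations. In~\cite[Section~8]{FT2}, the symbol $W_C(\G)$ refers to this subgroup.

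\begin{theorem}
\label{mutfin}
The group $W_C(\G)$ is torsion-free for every diagram of finite mutation type. The group $W'_C(\G)$ is torsion-free in all the cases above. In finite, affine and exceptional types, $W'_C(\G)=W_C(\G)$.
\end{theorem}

\begin{proof}
Every diagram of finite mutation type has an unfolding~\cite{FeSTu1}. So the first claim follows from Theorem~\ref{diagrams}(a).

The cycle relations hold in $W(\G)$ by Lemma~\ref{cycle}. An additional affine relation is supported on a subdiagram of affine type. Mutate this subdiagram to an orientation of an affine Dynkin diagram, where the only relations of~\cite{FT1} are the Coxeter ones. These hold in $W(\G)$. The presentations of~\cite{FT1} are invariant under the substitution~\eqref{rule}, so the original relation holds in $W(\G)$ as well.

The quiver $X_5$ consists of two oriented triangles $\{0,1,2\}$ and $\{0,3,4\}$ with double arrows on the sides $12$ and $34$. The $X_5$-relation is
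$$(s_1s_0s_2s_0s_1\,s_3s_0s_4s_0s_3)^2=e.$$
Up to conjugation, it is the cycle relation for the oriented square in $\mu_0(X_5)$.

Thus, $W'_C(\G)\subset W_C(\G)$ whenever no handle relations are imposed. For the groups of~\cite{FT1} the opposite inclusion follows from their invariance under~\eqref{rule}. This proves the last claim, and also settles the groups of~\cite{FeSTu2}.

It remains to consider unpunctured surfaces and orbifolds. Their diagrams have no subdiagrams of types $E_8$, $F_4$, $G_2$, since subdiagrams of block-decomposable diagrams are block-decomposable (see~\cite[Section~2]{FT1}). By Lemmas~\ref{tits} and~\ref{mod2}, it suffices to check that the handle relations hold under $\theta$.

A handle relation has the form $(rr')^m=e$, where $m\in\{2,3\}$ and $r,r'$ are conjugates of generators. It is supported on a quiver of an unpunctured torus with one boundary component. By~\cite[Theorems~5.1 and~5.5]{FLST}, it is satisfied by the reflections in the vectors of a basis whose Gram matrix has diagonal entries $2$ and off-diagonal entries $\pm b_{ij}$. Let $\beta,\beta'$ be the roots of $r,r'$, written in this basis. Then either $\beta=\pm\beta'$, or $|(\beta,\beta')|=m-2$.

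The formula for conjugates in the proof of Lemma~\ref{mod2} gives
$$\theta(r)=1+\Big(\sum\beta_ie_i\Big)\otimes\Big(\sum\beta_if_i\Big),$$
and similarly for $r'$. The functional of each of these two transvections takes the value $(\beta,\beta')$ modulo $2$ on the vector of the other. Hence $(\theta(r)\theta(r'))^m=1$, as required.
\end{proof}

\end{document}
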